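\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\title[Gaussian sums and projective normality]
{A Gaussian sum over periods and projective normality of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} {\it We give a short proof of the theorem of
Hwang and To on the projective normality of a general $n$-dimensional
polarized abelian variety $(A,L)$, under the weaker hypothesis
$h^0(A,L)\geq 4^n$. One Gaussian integral shows that $L$ is
projectively normal whenever the sum of $e^{-\pi\Vert\lambda\Vert^2/4}$
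over the non-zero periods $\lambda$ is less than $1$. A second one
shows that this happens for some $(A,L)$ of the given type.}

\bigskip
\section{Introduction and Statement of Results}\label{Section 1}

Throughout, $(A,L)$ is a {\it polarized abelian variety} of dimension
$n\geq 1$, that is, a complex abelian variety together with an ample
line bundle. If its type is $d_1|d_2|\cdots|d_n$, then
$h^0(A,L)=d_1\cdots d_n$. One calls $(A,L)$ {\it projectively normal}
when all the multiplication maps
\begin{equation}\label{1.1}
\rho_r:\Sym^r H^0(A,L)\to H^0(A,L^{\otimes r}),\qquad r\geq 1,
\end{equation}
are surjective. A property holds for a {\it general} $(A,L)$ of a given
type if it holds on a dense Zariski open subset of the moduli space.

\medskip
Iyer \cite{Iy} proved projective normality when $A$ is simple and
$h^0(A,L)>2^n n!$. For general $(A,L)$, Hwang and To obtained a bound
which grows only exponentially with $n$:

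\begin{thm}[{\cite[Theorem 1.3]{HT}}]\label{Theorem 1.1}
If $\displaystyle d_1\cdots d_n\geq\frac{8^n}{2}\cdot\frac{n^n}{n!}$,
then a general $(A,L)$ of type $d_1|\cdots|d_n$ is projectively normal.
\end{thm}

They estimate the volumes of curves near the diagonal of $A\times A$,
and then apply Kawamata-Viehweg vanishing on the blow-up of the
diagonal. Lazarsfeld, Pareschi and Popa \cite{LPP} found a quicker
route, through Nadel vanishing and Lazarsfeld's lower bound \cite{L1}
for the Seshadri constant. Both arguments end by invoking Bauer's
theorem \cite{Ba}, modelled on work of Buser and Sarnak \cite{BS},
that some $(A,L)$ of the given type has no short periods. The optimal
bound was later found by Ito:

\begin{thm}[{\cite[Theorem 1.1]{It}}]\label{Theorem 1.2}
If $d_1\cdots d_n\geq 4^n/2$ and the type is not $(2,4,\dots,4)$, then
a general $(A,L)$ of type $d_1|\cdots|d_n$ is projectively normal.
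\end{thm}

Ito's proof rests on the basepoint-freeness threshold of Jiang and
Pareschi \cite{JP}, and hence on the Fourier-Mukai transform. The
threshold is estimated for special polarizations on products of
elliptic curves, and this is combined with a decomposition of types.

\medskip
The aim of this note is an elementary proof of Theorem
\ref{Theorem 1.1}. Write $A=\C^n/\Lambda$, with linear coordinates
chosen so that the Hermitian form representing $c_1(L)$ is
$H(z,w)=\sum_j z_j\overline{w}_j$, and put $\Vert z\Vert^2=H(z,z)$.
In place of the length of the shortest period, we work with the
invariant
\begin{equation}\label{1.2}
\theta(A,L):=\sum_{\lambda\in\Lambda\setminus\{0\}}
e^{-\frac{\pi}{4}\Vert\lambda\Vert^2}.
\end{equation}
Our result is the following.

\begin{thm}\label{Theorem 1.3}
{\rm (i)} If $\theta(A,L)<1$, then $(A,L)$ is projectively normal.
\par\noindent
{\rm (ii)} If $d_1\cdots d_n\geq 4^n$, then a general $(A,L)$ of type
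$d_1|\cdots|d_n$ is projectively normal.
\end{thm}

Since $\frac{8^n}{2}\cdot\frac{n^n}{n!}\geq\frac{8^n}{2}\geq 4^n$ for
every $n\geq 1$, part (ii) contains Theorem \ref{Theorem 1.1} in full.
Its bound is twice that of Theorem \ref{Theorem 1.2}, so the interest
of (ii) lies in the proof. The criterion (i) is new as far as we know.
We use none of the results quoted above, and no Seshadri constants,
multiplier ideals or Fourier-Mukai transforms. A projectively normal
example of each type in (ii) is produced from the Appell-Humbert
theorem and calculus, and the usual openness argument does the rest.

\medskip
Here is the idea. Suppose that a section $f\neq 0$ of $L^{\otimes 2}$
is orthogonal to all products of two sections of $L$. Move the origin
to a point where the pointwise norm of $f$ is largest, and pair $f$
with the square of the Poincar\'e series of $L$ centered there. The
result is an explicit sum over $\Lambda$ (Proposition
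\ref{Proposition 2.2}). If $\theta(A,L)<1$, the term $\lambda=0$
outweighs all the others together, so the sum cannot vanish. On the
other hand, the mean of $\theta$ over a suitable family is less than
$4^n/(d_1\cdots d_n)$ (Proposition \ref{Proposition 3.1}).

\medskip
The tools are borrowed. The Poincar\'e series below, and the unfolding
of integrals against them, are classical in the theory of Bergman
kernels; see \cite{LZ}, and \cite{Su} for abelian varieties.
Proving invertibility by isolating the central term of a lattice sum
is familiar in Gabor analysis, where it is applied to Janssen's
representation \cite{Ja} of the frame operator. The averaging in
Section \ref{Section 3} is that of \cite{BS} and \cite[Lemma 1.2]{Ba},
carried out here for a Gaussian.

\bigskip
\section{Products of Poincar\'e series}\label{Section 2}

This section computes the inner product of an arbitrary section with a
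product of two Poincar\'e series. By the Appell-Humbert theorem
\cite[Section 2.2]{BL}, the line bundles on $A$ with Hermitian form
$H$ are given by the factors of automorphy
\begin{equation}\label{2.1}
a_\lambda(z)=\chi(\lambda)\,
e^{\pi H(z,\lambda)+\frac{\pi}{2}\Vert\lambda\Vert^2},
\qquad \lambda\in\Lambda,\ z\in\C^n,
\end{equation}
where $\chi:\Lambda\to U(1)$ is a semicharacter, i.e.,
$\chi(\lambda+\mu)=(-1)^{\im H(\lambda,\mu)}\chi(\lambda)\chi(\mu)$.
These factors satisfy
\begin{equation}\label{2.2}
a_{\lambda+\mu}(z)=a_\lambda(z+\mu)\,a_\mu(z),\qquad
|a_\lambda(z)|^2=e^{\pi\Vert z+\lambda\Vert^2-\pi\Vert z\Vert^2}.
\end{equation}
Fix the $\chi$ belonging to $L$. Then $H^0(A,L^{\otimes r})$ is the
space of entire functions $f$ with $f(z+\lambda)=a_\lambda(z)^rf(z)$
for all $\lambda\in\Lambda$, and sections multiply as functions. By
(\ref{2.2}), the {\it pointwise norm}
$|f(z)|e^{-\frac{r\pi}{2}\Vert z\Vert^2}$ is $\Lambda$-periodic, so it
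attains a maximum. We give $H^0(A,L^{\otimes r})$ the inner product
\begin{equation}\label{2.3}
(f_1,f_2):=\int_F f_1(z)\overline{f_2(z)}\,e^{-r\pi\Vert z\Vert^2}\,dV,
\end{equation}
where $F$ is a fundamental parallelepiped of $\Lambda$ and $dV$ is
Lebesgue measure.

\begin{lemma}\label{Lemma 2.1}
For each $j\geq 1$, the Poincar\'e series
$P_j(z):=\sum_{\lambda\in\Lambda}a_\lambda(z)^{-j}$ defines an element
of $H^0(A,L^{\otimes j})$.
\end{lemma}

\begin{proof}
By the second identity in (\ref{2.2}),
\begin{equation}\label{2.4}
\sum_{\lambda\in\Lambda}|a_\lambda(z)|^{-j}
=e^{\frac{j\pi}{2}\Vert z\Vert^2}\sum_{\lambda\in\Lambda}
e^{-\frac{j\pi}{2}\Vert z+\lambda\Vert^2}
\leq C_j\,e^{\frac{j\pi}{2}\Vert z\Vert^2}
\end{equation}
for some constant $C_j$, because the middle sum converges locally
uniformly and is periodic. Thus $P_j$ is entire. The first identity in
(\ref{2.2}) gives $P_j(z+\mu)=a_\mu(z)^jP_j(z)$ for $\mu\in\Lambda$.
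\end{proof}

\begin{proposition}\label{Proposition 2.2}
For $r\geq 2$ and $f\in H^0(A,L^{\otimes r})$, one has
\begin{equation}\label{2.5}
(f,P_1P_{r-1})=\frac{1}{r^n}\sum_{\lambda\in\Lambda}\chi(\lambda)\,
e^{-\frac{\pi}{2}\Vert\lambda\Vert^2}f(-\lambda/r).
\end{equation}
\end{proposition}

\begin{proof}
Put $G(z):=f(z)\overline{P_1(z)}e^{-r\pi\Vert z\Vert^2}$. By
(\ref{2.2}) and Lemma \ref{Lemma 2.1}, we have
$G(z+\lambda)=\overline{a_\lambda(z)}^{\,1-r}G(z)$. Expanding first
$P_{r-1}$ and then $P_1$, we get
\begin{align*}
(f,P_1P_{r-1})&=\int_F G\,\overline{P_{r-1}}\,dV
=\sum_{\lambda\in\Lambda}\int_F G(z+\lambda)\,dV=\int_{\C^n}G\,dV\\
&=\sum_{\lambda\in\Lambda}\chi(\lambda)\,
e^{-\frac{\pi}{2}\Vert\lambda\Vert^2}
\int_{\C^n}f(z)\,e^{-\pi H(\lambda+rz,\,z)}\,dV.
\end{align*}
Sums and integrals may be interchanged, since by (\ref{2.4}) and the
boundedness of the pointwise norm of $f$, the function
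$|f(z)|e^{-r\pi\Vert z\Vert^2}\sum_\lambda|a_\lambda(z)|^{-1}$ is at
most a constant times $e^{-\frac{(r-1)\pi}{2}\Vert z\Vert^2}$. The
substitution $z=u-\lambda/r$ turns the last integral into
\[
\int_{\C^n}h(u)\,e^{-r\pi\Vert u\Vert^2}\,dV,\qquad
h(u):=f(u-\lambda/r)\,e^{\pi H(u,\lambda)}.
\]
As $h$ is entire, its mean over each sphere centered at $0$ is $h(0)$.
So this integral equals
$h(0)\int_{\C^n}e^{-r\pi\Vert u\Vert^2}dV=r^{-n}f(-\lambda/r)$.
\end{proof}

\bigskip
\section{Mean value of the Gaussian sum}\label{Section 3}

We now fix a type $d_1|\cdots|d_n$ and look for a lattice on which the
sum (\ref{1.2}) is small. Write $D:=\mathrm{diag}(d_1,\dots,d_n)$ and
$d:=d_1\cdots d_n$. For $t>0$ and a real symmetric $n\times n$ matrix
$X$, consider the lattice
\begin{equation}\label{3.1}
\Lambda_{X,t}:=\big\{t^{-1}(Xk+Dl)+\sqrt{-1}\,tk\ \big|\
k,l\in\Z^n\big\}\subset\C^n.
\end{equation}
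On the vectors indexed by $(k,l)$ and $(k',l')$, the form $\im H$
takes the value $k\cdot Dl'-k'\cdot Dl$. Hence $H$ is the Hermitian
form of an ample line bundle of type $d_1|\cdots|d_n$ on
$\C^n/\Lambda_{X,t}$. Let $\theta(X,t)$ denote its invariant
(\ref{1.2}). Since $d_n\Z^n\subset D\Z^n$, the lattice depends only on
$t$ and on the class of $X$ in the compact torus $T$ of real symmetric
matrices with entries taken modulo $d_n$. Let $dX$ be the Haar
probability measure on $T$.

\begin{proposition}\label{Proposition 3.1}
For all sufficiently small $t>0$, one has
$\int_T\theta(X,t)\,dX<4^n/d$. In particular, some $(A,L)$ of type
$d_1|\cdots|d_n$ satisfies $\theta(A,L)<4^n/d$.
\end{proposition}

\begin{proof}
Put $g(x):=e^{-\frac{\pi}{4}\Vert x\Vert^2}$ for $x\in\R^n$, so that
\[
\theta(X,t)=\sum_{(k,l)\neq(0,0)}g(tk)\,g\big((Xk+Dl)/t\big).
\]
Fix $k\neq 0$. Every vector of $\R^n$ has the form $Xk$ with $X$
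symmetric, as one sees by rotating $k$ onto a coordinate axis. Thus
$X\mapsto Xk$ induces a continuous surjective homomorphism
$T\to\R^n/D\Z^n$. It carries $dX$ to the Haar probability measure of
the target, which is Lebesgue measure divided by $d$. Therefore
\begin{equation}\label{3.2}
\int_T\sum_{l\in\Z^n}g\big((Xk+Dl)/t\big)\,dX
=\frac1d\int_{\R^n}g(x/t)\,dx=\frac{(2t)^n}{d}.
\end{equation}
Summing over $k$ (all terms are positive), we obtain
\begin{equation}\label{3.3}
\int_T\theta(X,t)\,dX=\sum_{l\neq 0}g(Dl/t)
+\frac{(2t)^n}{d}\Big(\sum_{k\in\Z^n}g(tk)-1\Big).
\end{equation}
Poisson summation gives $\sum_k g(tk)=(2/t)^n\sum_k g(4k/t)$. As
$t\to 0$, both $\sum_{l\neq0}g(Dl/t)$ and $\sum_{k\neq 0}g(4k/t)$ are
$O(e^{-\pi/(4t^2)})$. Hence
\[
\int_T\theta(X,t)\,dX=\frac{4^n}{d}-\frac{(2t)^n}{d}
+O\big(e^{-\pi/(4t^2)}\big),
\]
which is less than $4^n/d$ for small $t$.
\end{proof}

\bigskip
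\section{Projective normality}\label{Section 4}

It remains to put the two computations together. We begin with the
criterion, in the notation of Section \ref{Section 2}.

\begin{proposition}\label{Proposition 4.1}
If $\theta(A,L)<1$, then the multiplication map
\begin{equation}\label{4.1}
H^0(A,L)\otimes H^0(A,L^{\otimes(r-1)})\longrightarrow
H^0(A,L^{\otimes r})
\end{equation}
is surjective for every $r\geq 2$.
\end{proposition}

\begin{proof}
Otherwise some non-zero $f\in H^0(A,L^{\otimes r})$ is orthogonal to
the image. Let $w\in\C^n$ be a point where its pointwise norm is
largest. After replacing $L$ by a translate, we may assume that $w=0$.
Explicitly, the maps
\[
s(z)\longmapsto s(z+w)\,e^{-j\pi H(z,w)-\frac{j\pi}{2}\Vert w\Vert^2},
\qquad s\in H^0(A,L^{\otimes j}),
\]
identify the ring of sections of $L$ with that of the bundle with
semicharacter $\chi(\lambda)e^{2\pi\sqrt{-1}\im H(w,\lambda)}$. They
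shift pointwise norms by $w$, and so preserve inner products, while
$\theta(A,L)$ does not involve $\chi$.

With $w=0$, we have $f(0)\neq 0$ and
$|f(z)|\leq|f(0)|e^{\frac{r\pi}{2}\Vert z\Vert^2}$ for all $z$. Since
$r\geq 2$, this gives
$|f(-\lambda/r)|\leq|f(0)|e^{\frac{\pi}{4}\Vert\lambda\Vert^2}$. Now
$(f,P_1P_{r-1})=0$, so Proposition \ref{Proposition 2.2} yields
\[
|f(0)|\leq\sum_{\lambda\neq 0}e^{-\frac{\pi}{2}\Vert\lambda\Vert^2}
|f(-\lambda/r)|\leq\theta(A,L)\,|f(0)|<|f(0)|,
\]
a contradiction.
\end{proof}

Let $\sA_D$ be the moduli space of polarized abelian varieties of type
$d_1|\cdots|d_n$. It is an irreducible quasi-projective variety, and
by adding level structures one obtains a finite surjective morphism
$S\to\sA_D$ induced by an algebraic family $(A_s,L_s)_{s\in S}$ (see
\cite[Chapter 8]{BL} and \cite[Chapter 7]{MFK}). Ample line bundles on
$A$ with the same first Chern class are translates of one another, so
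projective normality depends only on the point of $\sA_D$. The next
fact is well known and is also used in \cite{Iy} and \cite{HT}; we
include the argument for completeness.

\begin{lemma}\label{Lemma 4.2}
The projectively normal locus in $\sA_D$ is Zariski open.
\end{lemma}

\begin{proof}
Recall that an ample line bundle on an abelian variety has no higher
cohomology, and that its square is globally generated. If $\rho_2$ is
surjective, then $L$ is therefore globally generated. Moreover
$H^i(A,L^{\otimes(r-1-i)})=0$ for $i>0$ and $r\geq n+2$, so
(\ref{4.1}) is then surjective for $r\geq n+2$ by Castelnuovo-Mumford
regularity \cite[Theorem 1.8.5]{L2}. Thus projective normality amounts
to the surjectivity of $\rho_2,\dots,\rho_{n+1}$. By cohomology and
base change, these maps form morphisms of vector bundles over $S$. The
set where one of them fails to be surjective is closed, and so is its
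image under the finite morphism $S\to\sA_D$.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{Theorem 1.3}.} Part (i) follows from
Proposition \ref{Proposition 4.1} by induction on $r$. If
$d_1\cdots d_n\geq 4^n$, then Proposition \ref{Proposition 3.1}
provides a point of $\sA_D$ with $\theta(A,L)<1$, and it is
projectively normal by (i). The open set in Lemma \ref{Lemma 4.2} is
thus non-empty, and it is dense because $\sA_D$ is irreducible. This
proves (ii), and with it Theorem \ref{Theorem 1.1}. \qed

\bigskip
\begin{thebibliography}{MFK}

\bibitem[Ba]{Ba} Th. Bauer, Seshadri constants and periods of
polarized abelian varieties, Math. Ann. {\bf 312} (1998), 607--623.

\bibitem[BL]{BL} C. Birkenhake and H. Lange, {\it Complex abelian
varieties}, 2nd ed., Springer, Berlin, 2004.

\bibitem[BS]{BS} P. Buser and P. Sarnak, On the period matrix of a
Riemann surface of large genus, Invent. Math. {\bf 117} (1994), 27--56.

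\bibitem[HT]{HT} J.-M. Hwang and W.-K. To, Buser-Sarnak invariant and
projective normality of abelian varieties, in {\it Complex and
differential geometry}, Springer Proc. Math. {\bf 8}, 2011, 157--170;
arXiv:1003.0742.

\bibitem[It]{It} A. Ito, Projective normality and basepoint-freeness
thresholds of general polarized abelian varieties, arXiv:2204.10035.

\bibitem[Iy]{Iy} J. N. Iyer, Projective normality of abelian
varieties, Trans. Amer. Math. Soc. {\bf 355} (2003), 3209--3216.

\bibitem[Ja]{Ja} A. J. E. M. Janssen, Duality and biorthogonality for
Weyl-Heisenberg frames, J. Fourier Anal. Appl. {\bf 1} (1995),
403--436.

\bibitem[JP]{JP} Z. Jiang and G. Pareschi, Cohomological rank
functions on abelian varieties, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 53} (2020), 815--846.

\bibitem[L1]{L1} R. Lazarsfeld, Lengths of periods and Seshadri
constants of abelian varieties, Math. Res. Lett. {\bf 3} (1996),
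439--447.

\bibitem[L2]{L2} R. Lazarsfeld, {\it Positivity in algebraic geometry
I}, Springer, Berlin, 2004.

\bibitem[LPP]{LPP} R. Lazarsfeld, G. Pareschi and M. Popa, Local
positivity, multiplier ideals, and syzygies of abelian varieties,
Algebra Number Theory {\bf 5} (2011), 185--196.

\bibitem[LZ]{LZ} Z. Lu and S. Zelditch, Szeg\H{o} kernels and
Poincar\'e series, arXiv:1309.7088.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, {\it
Geometric invariant theory}, 3rd ed., Springer, Berlin, 1994.

\bibitem[Su]{Su} J. Sun, On the Bergman kernel of polarized abelian
varieties, arXiv:2511.19003.

\end{thebibliography}

\end{document}
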